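\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Remark}{Remark}[section]

\def\D{\mathbb{D}}\def\E{\mathbb{E}}\def\F{\mathbb{F}}\def\Hb{\mathbb{H}}
\def\J{\mathbb{J}}\def\Lb{\mathbb{L}}\def\P{\mathbb{P}}\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}\def\W{\mathbb{W}}
\def\Fc{\mathcal{F}}\def\Lc{\mathcal{L}}\def\Pc{\mathcal{P}}
\def\Fh{\widehat F}\def\ah{\widehat a}\def\1{\mathbf{1}}
\def\UC{\mathrm{UC}_b(\Omega)}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}

\title{Second Order BSDEs with Jumps: a short proof of wellposedness}
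\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Kazi-Tani,
Possama\"i and Zhou for second order BSDEs with jumps (2BSDEJs). It needs no
crossing inequality for non-linear supermartingales, no reflected BSDE, no
measurable selection and no stability estimate for second order equations. It
also gives an explicit jump integrand common to all the probability measures,
an object whose existence has recently been questioned. Two properties which
the original proof uses without listing them are made explicit, and examples
show why they have to be.
\end{abstract}

\section{Introduction}

Backward stochastic differential equations (BSDEs) go back to Bismut
\cite{bis} in the linear case and to Pardoux and Peng \cite{pp} in the
Lipschitz case. When the filtration carries a Brownian motion $B$ and a
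compensated Poisson measure $\widetilde\mu$, the unknown is a triple $(Y,Z,U)$
with
\[
Y_t=\xi+\int_t^Tg_s(Y_s,Z_s,U_s)\,ds-\int_t^TZ_s\,dB_s
-\int_t^T\!\!\int U_s(x)\,\widetilde\mu(dx,ds).
\]
Such BSDEs with jumps (BSDEJs) were solved by Tang and Li \cite{tl}. In the
second order theory of Soner, Touzi and Zhang \cite{stz,stz2}, one solution has
to serve a whole non-dominated family of laws, at the price of a minimal
non-decreasing term. Kazi-Tani, Possama\"i and Zhou brought jumps into this
theory. They formulated the problem and proved uniqueness in \cite{kpz1}, and
their existence result is Theorem 4.1 of \cite{kpz2}.

The existence proofs known to us share one plan. A value function is defined
path by path and shown to satisfy a dynamic programming principle. A crossing
inequality for non-linear supermartingales gives it right limits, and a
reflected BSDE gives the semimartingale decomposition of these limits. This is
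the plan of \cite{stz2,kpz2}. Measurable selection allows one to carry it out
without continuity of the data: see \cite{ptz} for continuous processes, and
\cite{dmz} and \cite{prs1,prs2} for jumps. The last two papers treat a much
wider class of models than ours, but their jump integrand depends on the law.
Possama\"i, Rodrigues and Saplaouras point out in \cite{prs2} that the
existence of a single integrand $U$, which is part of the theorem of
\cite{kpz2}, lacks a rigorous proof, and they doubt that it holds in general.

The purpose of this paper is to prove that theorem, single integrand included,
by a shorter route. There are three main points.
\begin{itemize}
\item The value is considered only at countably many deterministic times, where
it is a uniformly continuous function of the path. Its upper right limit $Y_t$
is then a function of the path stopped at $t$. General terminal conditions are
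reached at this stage, before $Z$ and $U$ appear.
\item Under each law we solve the BSDEJ between consecutive points of a grid.
A weak limit of the generators turns the value into an \emph{ordinary}
supermartingale. The classical theorems of Doob and Meyer give regularity and
decomposition together, and a direct computation identifies the limit.
\item Since $Y_t$ is a function of the stopped path, $U_t(x)$ can be defined as
the change in $Y$ caused by appending a jump $x$ at time $t$.
\end{itemize}

Several ingredients are borrowed. The pathwise value function, the use of
Karandikar's integral \cite{kar} to define $Z$, and the H\"older argument for
minimality and uniqueness come from \cite{stz,stz2,kpz1,kpz2}. Linearization is
classical \cite{epq,roy}. Non-linear Doob--Meyer decompositions are due to Peng
\cite{peng} and, with jumps, to Royer \cite{roy}. Our derivation is in the
spirit of Rao's proof \cite{rao} of the linear one, and its second step takes
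the place of Peng's monotonic limit theorem. Appending a jump is Dupire's
vertical perturbation \cite{dup}, which Blacque-Florentin and Cont \cite{bfc}
use to represent martingales under one law.

The proof in \cite{kpz2} relies on two properties that its hypotheses do not
quite imply: the controlled process determines the driving noise, and the
generator is Lipschitz in $u$ for the $L^2(\nu)$ norm. We state both as part of
the framework. Without the first, the martingale representation property
required in \cite{kpz1,kpz2} fails (Remark \ref{rem.inv}). Without the second,
the theorem is false (Section \ref{app.ex}). We assume nothing else, and no
result of \cite{kpz2} is used. The application to integro-differential
equations given there is not our subject.

Section \ref{sec.prob} describes the probability measures, and Section
\ref{sec.2bsde} the equation. The theorem is stated and proved in Section
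\ref{sec.main}. The Appendix contains the proofs of two auxiliary lemmas and
the counterexample.

\section{Preliminaries on probability measures}\label{sec.prob}

\subsection{The canonical space}

Let $\Omega$ be the space of c\`adl\`ag paths $\omega:[0,T]\to\R^d$ with
$\omega_0=0$, and $d_S$ either of the two usual Skorohod metrics. We write $B$
for the canonical process, $\F=(\Fc_t)$ for its raw filtration,
$\F^+=(\Fc_t^+)$ for the right limit of $\F$, and $\mu_B$ for the jump measure
of $B$ on $E:=\R^d\setminus\{0\}$.

Under every law $\P$ considered below, $B$ is a local martingale. Its
continuous part $B^{\P,c}$ has quadratic variation $\int\ah_t\,dt$, where $\ah$
is positive definite, $\F$-predictable and defined independently of $\P$
\cite[Section 2.3]{kpz1}. The compensator of $\mu_B$ has the form
$\nu^\P_t(dx)dt$. We set
\[
I^\P_t(Z,U):=\int_0^tZ_s\,dB^{\P,c}_s
+\int_0^t\!\!\int_EU_s(x)\big(\mu_B(dx,ds)-\nu^\P_s(dx)ds\big).
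\]
When a law is fixed we work in the usual augmentation of $\F$, write $\E^\P_t$
for the conditional expectation, and often drop the index $\P$. Because the
compensator has no atoms in time, we have:
\begin{itemize}
\item[(J)] A c\`adl\`ag predictable process does not jump together with $B$,
and $I^\P(Z,U)$ jumps only together with $B$, by the amount $U_t(\Delta B_t)$.
\end{itemize}

For $t<T$, let $\Omega^t$ be the set of paths which vanish on $[0,t]$, and put
$\omega\otimes_t\omega':=\omega_{\cdot\wedge t}+\omega'$ for
$\omega'\in\Omega^t$. Let $\P^{t,\omega}$ be the regular conditional law of
$B-B_{\cdot\wedge t}$ given $\Fc_t$. For a law $R$ on $\Omega^t$, let
$\P\otimes_tR$ be the image of $\P\times R$ under $\otimes_t$. We use the
following standard fact.
\begin{itemize}
\item[(C)] For $\P$-a.e.\ $\omega$, the characteristics of $B$ on $[t,T]$ under
$\P^{t,\omega}$ are $(\ah,\nu^\P)(\omega\otimes_t\cdot)$. Moreover, given
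$(Z,U)$, the process $(I^\P-I^\P_t)(Z,U)(\omega\otimes_t\cdot)$ is for a.e.\
$\omega$ the stochastic integral of $(Z,U)(\omega\otimes_t\cdot)$ under
$\P^{t,\omega}$.
\end{itemize}
The first assertion is \cite[Theorem 3.1]{nn}. The second is clear for
elementary integrands. In general, choose elementary approximations for which
the quadratic errors on the integrands and the uniform errors on the integrals
tend to zero $\P$-a.s. They then do so $\P^{t,\omega}$-a.s.\ for a.e.\
$\omega$. (Treat the jump integrals first, which also identifies $B^{\P,c}$.)

\subsection{Martingale problems and the strong formulation}

A \emph{control} is an $\F$-predictable triple $\theta=(\Pi,\alpha,\beta)$ of
the following kind.

The kernel $\Pi_s(\omega,dx)$ integrates $|x|\wedge|x|^2$ over $[0,T]\times E$
on every path, and belongs to the separable class generated by the
deterministic kernels \cite[Definition A.2]{kpz1}. That is, it switches at
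stopping times $0=\tau_0\le\tau_1\le\cdots$, each with countably many values
and finite in number on every path. After $\tau_n$ it follows a deterministic
kernel, picked from a countable list in an $\Fc_{\tau_n}$-measurable way. The
martingale problem with characteristics $(I_d,\Pi)$ is well posed on every time
interval \cite[Proposition A.1]{kpz1}. We call its solution $\W_\theta$ the law
of the \emph{noise}.

The process $\alpha$ is positive definite and integrable on every path. On the
support of $\Pi_s(\omega,\cdot)$, the map $\beta_s(\omega,\cdot)$ is
$E$-valued, strictly monotone, and bounded by a constant times $1\wedge|x|$.
All that matters below is that these constraints are imposed path by path. Set
\[
X^\theta:=I^{\W_\theta}(\alpha^{1/2},\beta),\qquad
\P^\theta:=\W_\theta\circ(X^\theta)^{-1}.
\]
We call $\theta$ \emph{invertible} if $X^\theta$ and $B$ generate the same
filtration up to $\W_\theta$-null sets, and we let $\overline\Pc_S$ be the set
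of laws $\P^\theta$ with $\theta$ invertible. Such a law inherits the
representation property of the noise \cite[Section 2.5]{kpz1}:
\begin{itemize}
\item[(R)] For $\P\in\overline\Pc_S$, every $\eta\in L^2(\P)$ equals
$\E^\P[\eta]+I^\P_T(Z,U)$ for some square-integrable predictable $(Z,U)$.
\end{itemize}
Hence $\Fc_t^+$, $\Fc_t$ and $\Fc_{t-}$ agree up to $\P$-null sets. Under a
given law we always choose $\Fc_t$-measurable versions of variables known at
time $t$. The same definitions and facts apply on $\Omega^t$.

\begin{Remark}\label{rem.inv}
Monotonicity is imposed in \cite{kpz1} in order to invert $X^\theta$, and the
appendix of \cite{kpz2} uses invertibility for every control. We have put it in
the definition because it is not automatic. Let $d=1$, let $\Pi$ be a symmetric
L\'evy measure of infinite mass on $[-1,1]$, let $N$ be the discontinuous part
of the noise, and take $\beta_s(x)=x\,\mathrm{sgn}(N_{s-})$. If $\alpha=1$ on
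$[0,T/2]$ then, as in Tanaka's example, the sign of $N_{T/2}$ is independent of
$X^\theta_{\cdot\wedge T/2}$. If $\alpha$ reveals this sign just after $T/2$,
then $\P^\theta$ violates (R).
\end{Remark}

Once and for all, we fix a countable dense set $D\subset(0,T]$ containing $T$.
If the switching times are required to take their values in a prescribed dense
set, we choose $D\setminus\{T\}$ inside it.

\section{Preliminaries on 2BSDEJs}\label{sec.2bsde}

\subsection{The generator}

The generator is a map $F_t(\omega,y,z,u,a,\nu)\in\R\cup\{+\infty\}$, where
$y\in\R$, $z\in\R^d$, $u$ is a function on $E$, $a$ is a positive definite
matrix and $\nu$ is a L\'evy measure. We write $m(x):=1\wedge|x|$ and
\[
\Fh^\P_t(y,z,u):=F_t(B,y,z,u,\ah_t,\nu^\P_t),\qquad
\Fh^{\P,0}_t:=\Fh^\P_t(0,0,0).
\]

\begin{Assumption}\label{ass.F}
There are constants $L>0$, $\delta\in(0,1)$ and a non-decreasing modulus $\rho$
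such that the following hold. Arguments not displayed are the same on both
sides.
\begin{itemize}
\item[(i)] The domain of $F_t$ in $(a,\nu)$ does not depend on
$(\omega,y,z,u)$. The inequalities below hold on this domain.
\item[(ii)] $F$ is $\F$-progressively measurable. As usual, it is understood
to remain so when $\ah$, $\nu^\P$ and progressive processes are substituted for
its arguments.
\item[(iii)] $|F(y,z)-F(y',z')|\le L\big(|y-y'|+|a^{1/2}(z-z')|\big)$.
\item[(iv)] $F(u)-F(u')\le\ell_\nu(u-u')$, where
$\ell_\nu(v):=\int_E\big(Lv^++(1-\delta)v^-\big)m\,d\nu$.
\item[(v)] $|F_t(\omega)-F_t(\omega')|\le
\rho\big(d_S(\omega_{\cdot\wedge t},\omega'_{\cdot\wedge t})\big)$.
\item[(vi)] $|F(u)-F(u')|\le L\|u-u'\|_{L^2(\nu)}$.
\end{itemize}
\end{Assumption}

\begin{Remark}
Items (i)--(v) are the assumptions of \cite{kpz2}, with (iv) written without
the auxiliary processes $\gamma,\gamma'$. Item (vi) is used there, from the
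first estimate of the value function onwards, as a consequence of (iv). It is
one if $\int m^2d\nu$ is bounded on the domain of $F$, but not in general; see
Section \ref{app.ex}. By (vi), $F$ extends by continuity to all
$u\in L^2(\nu)$.
\end{Remark}

Since $d_S\le\|\cdot\|_\infty$, cutting the segment from $\omega$ to $\omega'$
into short pieces gives
\begin{equation}\label{growth}
|F_t(\omega)-F_t(\omega')|\le C\big(1+\|\omega-\omega'\|_\infty\big).
\end{equation}
Here and below $C$ is a constant which may change from line to line.

\begin{Definition}\label{def.P}
Fix $\kappa\in(1,2]$. The set $\Pc:=\Pc^\kappa_H$ consists of the laws
$\P\in\overline\Pc_S$ under which $\ah$ lies between two constant positive
definite matrices (depending on $\P$), and
\[
\E^\P\Big[\int_0^T\!\!\int_E|x|^2\nu^\P_t(dx)dt+(f^\P)^2\Big]<\infty,
\quad\text{where }f^\P:=\Big(\int_0^T|\Fh^{\P,0}_t|^\kappa dt\Big)^{1/\kappa}.
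\]
\end{Definition}

\subsection{Spaces and norms}

For $\P\in\Pc$, let $\D^2(\P)$, $\Hb^2(\P)$ and $\J^2(\P)$ be the spaces of
adapted c\`adl\`ag processes $Y$, predictable processes $Z$ and predictable
functions $U$ with finite squared norms
\[
\E^\P\Big[\sup_{t\le T}|Y_t|^2\Big],\qquad
\E^\P\int_0^T|\ah_t^{1/2}Z_t|^2dt,\qquad
\E^\P\int_0^T\|U_t\|_{L^2(\nu^\P_t)}^2dt .
\]
The spaces $\D^{2,\kappa}_H$, $\Hb^{2,\kappa}_H$ and $\J^{2,\kappa}_H$ are
defined by taking the supremum of these norms over $\Pc$. Their elements are
$\F^+$-progressive (for $Y$) or $\F^+$-predictable (for $Z$ and $U$), and $Y$
is c\`adl\`ag a.s.\ under each $\P\in\Pc$. Let
\[
\Pc(t,\P):=\{\P'\in\Pc:\P'=\P\text{ on }\Fc_t\},\qquad
\Pc(t^+,\P):=\{\P'\in\Pc:\P'=\P\text{ on }\Fc_t^+\}.
\]
Note that $\Pc(r,\P)\subset\Pc(t^+,\P)$ for $t<r$. For a random variable
$\eta$, or a family $\eta=(\eta^\P)$, put
\[
\Theta^\P(\eta):=\esup_{0\le t\le T}\ \esup_{\P'\in\Pc(t^+,\P)}
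\E^{\P'}_t\big[|\eta^{\P'}|^\kappa\big]^{1/\kappa},\qquad
\|\eta\|_{\Lb}:=\sup_{\P\in\Pc}\|\Theta^\P(\eta)\|_{L^2(\P)},
\]
the essential suprema being taken under $\P$. The choice $t=T$ shows that
$|\eta^\P|\le\Theta^\P(\eta)$. The space $\Lc^{2,\kappa}_H$ is the closure for
$\|\cdot\|_\Lb$ of the set $\UC$ of bounded $d_S$-uniformly continuous
functions.

\begin{Assumption}\label{ass.int}
$\Pc$ is not empty and $\|f\|_\Lb<\infty$.
\end{Assumption}

\subsection{Formulation}

Fix $\P\in\Pc$. We consider quadruples $(Y,Z,U,A)$ in which
$(Y,Z,U)\in\D^2(\P)\times\Hb^2(\P)\times\J^2(\P)$, $A$ is c\`adl\`ag,
predictable and null at $0$ with square-integrable total variation, and
\begin{equation}\label{eq}
Y_t=Y_0-\int_0^t\Fh^\P_s(Y_s,Z_s,U_s)\,ds+I^\P_t(Z,U)-A_t,\qquad\P\text{-a.s.}
\end{equation}
If $A$ is non-decreasing we speak of a \emph{supersolution} and write $K$ for
$A$. Given $r\le T$ and an $\Fc_r$-measurable $\eta\in L^2(\P)$, the usual
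contraction argument \cite{tl}, which needs only (R), (iii) and (vi), gives a
unique solution of \eqref{eq} on $[0,r]$ with $A=0$ and $Y_r=\eta$. We denote
its first component by $y^\P(r,\eta)$, and we set $y^\P:=y^\P(T,\xi)$.

\begin{Definition}
A triple $(Y,Z,U)\in\D^{2,\kappa}_H\times\Hb^{2,\kappa}_H\times\J^{2,\kappa}_H$
solves the 2BSDEJ with terminal condition $\xi$ if, under every $\P\in\Pc$, we
have $Y_T=\xi$, the quadruple $(Y,Z,U,K^\P)$ is a supersolution for some
$K^\P$, and
\begin{equation}\label{min}
\einf_{\P'\in\Pc(t^+,\P)}\E^{\P'}_t\big[K^{\P'}_T-K^{\P'}_t\big]=0,
\qquad\P\text{-a.s.},\quad0\le t\le T.
\end{equation}
\end{Definition}

This is the definition of \cite{kpz1,kpz2}. Indeed $K^{\P'}_t=K^\P_t$ in
\eqref{min}, and the square-integrability of $K^\P$ follows from \eqref{eq}.
The following classical estimates are proved in Section \ref{app.est}.

\begin{Lemma}\label{lem.est}
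Let $\P\in\Pc$. The constants below do not depend on $\P$.
\begin{itemize}
\item[\rm(i)] Let $(Y^i,Z^i,U^i,A^i)$, $i=1,2$, satisfy \eqref{eq} on $[t,r]$.
There is a positive process $\Gamma$, with
$\E_t[\sup_{[t,r]}\Gamma^q]\le C_q$ for every $q\in\R$, such that
\[
Y^1_t-Y^2_t=\E_t\Big[\Gamma_r(Y^1_r-Y^2_r)
+\int_t^r\Gamma_s\,d(A^1-A^2)_s\Big].
\]
\item[\rm(ii)] Every supersolution satisfies
$\|Z\|_{\Hb^2(\P)}+\|U\|_{\J^2(\P)}+\|K_T\|_2\le
C\big(\|Y\|_{\D^2(\P)}+\|f^\P\|_2\big)$.
\end{itemize}
\end{Lemma}

The zero triple satisfies \eqref{eq} with $A=-\int\Fh^{\P,0}ds$. So (i) and
H\"older's inequality give, for $p\in(1,2]$,
\begin{equation}\label{apriori}
|y^\P_t(r,\eta)|\le C_p\,\E_t\big[(|\eta|+f^\P)^p\big]^{1/p},\qquad
|y^\P_t(r,\eta)-y^\P_t(r,\eta')|\le C_p\,\E_t\big[|\eta-\eta'|^p\big]^{1/p}.
\end{equation}

\section{A short existence argument}\label{sec.main}

For $t>0$ and $x\in E$, let
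$\omega^{t,x}:=\omega\1_{[0,t)}+(\omega_{t-}+x)\1_{[t,T]}$. This path follows
$\omega$ before $t$, jumps by $x$ at $t$, and then stays constant.

\begin{Theorem}\label{main}
Suppose that Assumptions \ref{ass.F} and \ref{ass.int} hold and that
$\xi\in\Lc^{2,\kappa}_H$. Then the 2BSDEJ has exactly one solution in
$\D^{2,\kappa}_H\times\Hb^{2,\kappa}_H\times\J^{2,\kappa}_H$. One can take for
$Y$ a Borel function with $Y_t(\omega)=Y_t(\omega_{\cdot\wedge t})$, and
\begin{equation}\label{U}
U_t(\omega,x)=Y_t(\omega^{t,x})-\limsup_{r\in D,\ r\uparrow t}Y_r(\omega).
\end{equation}
\end{Theorem}

Limits along $r\uparrow t$ or $r\downarrow t$ exclude $r=t$. In \eqref{U} we
set $U=0$ at $t=0$ and wherever the right-hand side is infinite.

\subsection{The value at the times of $D$}

For $t<T$, let $\Pc^t$ be the set of laws on $\Omega^t$ given by Definition
\ref{def.P} on $[t,T]$, with generator $F(\omega\otimes_t\cdot)$. By
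\eqref{growth} it does not depend on $\omega$. Apart from (R), all we need from
the strong formulation is the next lemma, proved in Section \ref{app.meas}.

\begin{Lemma}\label{lem.stab}
Let $t\in D$, $t<T$, and $\P\in\Pc$.
\begin{itemize}
\item[\rm(i)] $\P^{t,\omega}\in\Pc^t$ for $\P$-a.e.\ $\omega$.
\item[\rm(ii)] $\P\otimes_tR\in\Pc$ for every $R\in\Pc^t$.
\item[\rm(iii)] If $\P_1,\P_2\in\Pc(t,\P)$ and $G\in\Fc_t$, then
$\overline\P:=\1_G\P_1+\1_{G^c}\P_2$ belongs to $\Pc$.
\end{itemize}
\end{Lemma}

By (C), the characteristics and stochastic integrals on $[t,T]$ under
$\overline\P$ are those under $\P_1$ on $G$, and those under $\P_2$ on $G^c$.
The same is therefore true of solutions of \eqref{eq} on $[t,T]$.

For $\|\xi\|_\Lb<\infty$, $\P\in\Pc$ and $t\in D$, define under $\P$
\[
S^\P_t=S^\P_t(\xi):=\esup_{\P'\in\Pc(t,\P)}y^{\P'}_t .
\]

\begin{Lemma}\label{lem.S}
\begin{itemize}
\item[\rm(i)] We have
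$\sup_{t\in D}|S^\P_t(\xi)|\le C\big(\Theta^\P(\xi)+\Theta^\P(f)\big)$ and
$\sup_{t\in D}|S^\P_t(\xi)-S^\P_t(\xi')|\le C\Theta^\P(\xi-\xi')$.
\item[\rm(ii)] For $t\in D$ there are $\P_n\in\Pc(t,\P)$ with
$y^{\P_n}_t\to S^\P_t$ in $L^2(\P)$.
\item[\rm(iii)] $S^\P_s\ge y^\P_s(t,S^\P_t)$ for $s<t$ in $D$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Let $\P'\in\Pc(t,\P)$. For $s<t$ we have $\P'\in\Pc(s^+,\P)$, so
\eqref{apriori} with $p=\kappa$ gives
$|y^{\P'}_s|\le C(\Theta^\P(\xi)+\Theta^\P(f))$. Let $s\uparrow t$, recalling
that $y^{\P'}$ has no fixed time of discontinuity. The second bound is obtained
in the same way.

(ii) The case $t=T$ is trivial. Otherwise, Lemma \ref{lem.stab}(iii) with
$G=\{y^{\P_1}_t\ge y^{\P_2}_t\}$ gives
$y_t^{\overline\P}=y_t^{\P_1}\vee y_t^{\P_2}$. So the essential supremum is an
increasing limit, which is dominated by (i).

(iii) Since $\P_n=\P$ on $\Fc_t$, we have
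$y^\P_s(t,y^{\P_n}_t)=y^{\P_n}_s\le S^\P_s$. Pass to the limit with
\eqref{apriori}.
\end{proof}

\subsection{Construction of $Y$}

\begin{Proposition}\label{prop.Y}
Let $\xi\in\Lc^{2,\kappa}_H$. There is a Borel function
$Y:[0,T]\times\Omega\to\R$, with $Y_T=\xi$ and
$Y_t(\omega)=Y_t(\omega_{\cdot\wedge t})$ for all $(t,\omega)$, such that for
every $\P\in\Pc$, $\P$-a.s.,
\begin{equation}\label{YS}
Y_t=\limsup_{r\in D,\ r\downarrow t}S^\P_r\quad\text{for all }t<T,
\qquad\text{and}\qquad Y_t\ge S^\P_t\quad\text{for all }t\in D.
\end{equation}
\end{Proposition}

\begin{proof}
\textbf{Step 1: $\xi\in\UC$.} We may assume that $\rho$ is also a modulus for
$\xi$. Fix $t\in D$, $t<T$. For $R\in\Pc^t$ and $\omega\in\Omega$, solve the
BSDEJ on $\Omega^t$ under $R$ with data $(\xi,F)(\omega\otimes_t\cdot)$. By (R)
its value at time $t$ is a constant, which we call $v^R(\omega)$. By (C) and
uniqueness for BSDEJs, every $\P'\in\Pc$ satisfies
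\begin{equation}\label{cond}
y^{\P'}_t(\omega)=v^{(\P')^{t,\omega}}(\omega)
\qquad\text{for $\P'$-a.e.\ }\omega .
\end{equation}

Let $d_t(\omega,\omega')$ be the Skorohod distance between the restrictions of
$\omega$ and $\omega'$ to $[0,t]$. Extending a time change of $[0,t]$ by the
identity, we see that for $s\ge t$ and $\widetilde\omega\in\Omega^t$,
\[
d_S\big((\omega\otimes_t\widetilde\omega)_{\cdot\wedge s},
(\omega'\otimes_t\widetilde\omega)_{\cdot\wedge s}\big)\le d_t(\omega,\omega').
\]
Apply Lemma \ref{lem.est}(i) under $R$, putting the difference of the two
generators into $A^2$. This gives
$|v^R(\omega)-v^R(\omega')|\le C\rho(d_t(\omega,\omega'))$. Hence
$V_t:=\sup_{R\in\Pc^t}v^R$ satisfies
\begin{equation}\label{uc}
V_t(\omega)\le V_t(\omega')+C\rho\big(d_t(\omega,\omega')\big).
\end{equation}
As $d_t$ is separable, each open set $\{V_t>q\}$, $q$ rational, is the union of
countably many of the open sets $\{v^R>q\}$. So $V_t=\sup_kv^{R_k}$ everywhere,
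for some sequence $(R_k)$ in $\Pc^t$. In particular $V_t$ is
$\Fc_t$-measurable.

Let $\P\in\Pc$. By \eqref{cond} and Lemma \ref{lem.stab}(i),
$y_t^{\P'}\le V_t$ for all $\P'\in\Pc(t,\P)$. By \eqref{cond} and Lemma
\ref{lem.stab}(ii), $v^{R_k}=y_t^{\P\otimes_tR_k}\le S^\P_t$. Thus
$V_t=S^\P_t$, $\P$-a.s. We also set $V_T:=\xi$.

For $t<T$ define the jointly Borel function
$V^+_t(\omega):=\limsup_{r\in D,\,r\downarrow t}V_r(\omega)$. Since paths are
right-continuous,
\[
d_r(\omega,\omega_{\cdot\wedge t})\le\sup_{t\le s\le r}|\omega_s-\omega_t|
\longrightarrow0\qquad\text{as }r\downarrow t .
\]
By \eqref{uc}, it follows that $V^+_t(\omega)=V^+_t(\omega_{\cdot\wedge t})$
for \emph{every} $(t,\omega)$.

\textbf{Step 2: general $\xi$.} Choose $\xi_n\in\UC$ with
$\sum_n\|\xi-\xi_n\|_\Lb<\infty$, and let $V^n$, $V^{n,+}$ be the functions of
Step 1. Put $Y_T:=\xi$ and $Y_t:=\limsup_nV^{n,+}_t$ for $t<T$, replacing
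infinite values by $0$. By Lemma \ref{lem.S}(i), under each $\P\in\Pc$ the
sequence $V^n$ converges a.s.\ to $S^\P$, uniformly on $D$, and $S^\P$ is a.s.\
bounded. This proves the first half of \eqref{YS}.

Finally let $t\in D$, $t<T$, and $\P'\in\Pc(t,\P)$. Under $\P'$ we have
$S^{\P'}_r\ge y^{\P'}_r$ for $r\in D$, so $Y_t\ge y^{\P'}_t$ by the first half
of \eqref{YS}. Both sides are $\Fc_t$-measurable, so the inequality also holds
$\P$-a.s. Hence $Y_t\ge S^\P_t$.
\end{proof}

\subsection{Decomposition under one measure}

\begin{Proposition}\label{prop.DM}
Let $\P\in\Pc$. Then $Y_t=S^\P_t$, $\P$-a.s., for all $t\in D$, and $Y$ is the
first component of a supersolution $(Y,Z^\P,U^\P,K^\P)$.
\end{Proposition}

\begin{proof}
We drop the index $\P$. Let $\pi_n=\{0=t_0<\dots<t_N=T\}$ be increasing grids
with union $D\cup\{0\}$, and let $h_n\to0$ be their meshes.

\textbf{Step 1: an ordinary supermartingale.} On $[t_i,t_{i+1})$, let
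$(Y^n,Z^n,U^n)$ be the solution of the BSDEJ with terminal value $S_{t_{i+1}}$
at time $t_{i+1}$, and put $Y^n_T:=\xi$. By Lemma \ref{lem.S}(iii) this is a
supersolution: its process $K^n$ jumps by $S_{t_i}-Y^n_{t_i}\ge0$ at $t_i$, and
is predictable because $\Fc_{t_i}=\Fc_{t_i-}$ up to null sets.

By \eqref{apriori} with $p=3/2$, Lemma \ref{lem.S}(i) and Doob's inequality,
$(Y^n)$ is bounded in $\D^2(\P)$. By Lemma \ref{lem.est}(ii), $(Z^n)$ and
$(U^n)$ are bounded in $\Hb^2(\P)$ and $\J^2(\P)$. Put
$g^n:=\Fh(Y^n,Z^n,U^n)$. Then $g^n-\Fh^0$ is bounded in $L^2(dt\otimes d\P)$.
Along a subsequence it converges weakly, to a progressive process which we
write as $g-\Fh^0$.

For $s<t$ in $D$ and $n$ large we have $Y^n_{t-}=S_t$, and therefore
\[
S_s\ge Y^n_s\ge\E_s\Big[S_t+\int_s^tg^n_r\,dr\Big].
\]
The inequality between the extreme terms is preserved by weak limits. So
$S+\int_0^\cdot g\,dr$ is a supermartingale indexed by $D$, with
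square-integrable supremum. By Doob's regularization theorem
\cite[Chapter VI]{dm}, its right limits exist and form a c\`adl\`ag
supermartingale which lies below it on $D$. In view of \eqref{YS}, $Y$ is
c\`adl\`ag and $Y=S$ on $D$. The Doob--Meyer theorem in $L^2$
\cite[Chapter VII]{dm} and (R) now give
\[
Y=Y_0-\int_0^\cdot g_r\,dr+I(Z,U)-K,
\]
where $(Z,U)\in\Hb^2(\P)\times\J^2(\P)$, and $K$ is predictable and
non-decreasing with $K_T\in L^2$.

\textbf{Step 2: $g=\Fh(Y,Z,U)$.} Write
$(\bar Y^n,\bar Z^n,\bar U^n):=(Y-Y^n,Z-Z^n,U-U^n)$. By Assumption
\ref{ass.F}(iii) and (iv),
\[
|\Fh(Y,Z,U)-g^n|\le C\Big(|\bar Y^n|+|\ah^{1/2}\bar Z^n|
+\int_E|\bar U^n|\,m\,d\nu\Big).
\]
It suffices to show that the three terms on the right tend to $0$ in
$L^1(dt\otimes d\P)$. Put $\bar M^n:=I(\bar Z^n,\bar U^n)$ and
$A^n:=K+\int_0^\cdot(g-g^n)\,dr$. The total variation $|A^n|_T$ is bounded in
$L^2$. Since $Y=S$ on $D$,
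\begin{equation}\label{diff}
\bar Y^n_r=\big(A^n_{t_{i+1}}-A^n_r\big)
-\big(\bar M^n_{t_{i+1}}-\bar M^n_r\big),\qquad t_i\le r<t_{i+1}.
\end{equation}

\emph{The term in $Y$.} Let $\tau\le T$ be a stopping time, and $\tau_n$ the
first point of $\pi_n$ strictly after $\tau$ (with $\tau_n=T$ if $\tau=T$). By
\eqref{diff}, $\bar Y^n_\tau=\E_\tau[A^n_{\tau_n}-A^n_\tau]$. As $K$ is
right-continuous,
\begin{equation}\label{tau}
\E|\bar Y^n_\tau|\le C\sqrt{h_n}+\E[K_{\tau_n}-K_\tau]\longrightarrow0 .
\end{equation}
Taking $\tau$ deterministic and integrating gives
$\E\int_0^T|\bar Y^n_r|\,dr\to0$.

\emph{The term in $Z$.} Let $e^n$ be a predictable unit vector with
$e^n\cdot\ah^{1/2}\bar Z^n=|\ah^{1/2}\bar Z^n|$. Then
$W^n:=\int e^n\cdot\ah^{-1/2}dB^c$ is a Brownian motion. Denote by $\Delta_i$
the increment over $(t_i,t_{i+1}]$. By \eqref{diff},
$\Delta_i\bar M^n-\Delta_iA^n$ is known at time $t_i$. Hence
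\begin{align*}
\E\int_0^T|\ah^{1/2}_r\bar Z^n_r|\,dr
&=\sum_i\E\big[\Delta_i\bar M^n\,\Delta_iW^n\big]
=\sum_i\E\big[\Delta_iA^n\,\Delta_iW^n\big]\\
&\le\big\||A^n|_T\big\|_2\,\Big\|\max_i|\Delta_iW^n|\Big\|_2
\le C\Big(\sum_i\E|\Delta_iW^n|^4\Big)^{1/4}\le Ch_n^{1/4}.
\end{align*}

\emph{The term in $U$.} The measure
$\mathfrak m:=m^2(x)\,\nu_r(dx)\,dr\,d\P$ is finite by Definition \ref{def.P}.
By (J), $\bar U^n_r(\Delta B_r)=\bar Y^n_r-\bar Y^n_{r-}$ at the jump times of
$B$. Using the compensation formula twice,
\[
\int(1\wedge|\bar U^n|)\,d\mathfrak m\le
\E\sum_{r\le T}(1\wedge|\bar Y^n_r|)\,m^2(\Delta B_r)
+\int(1\wedge|\bar Y^n|)\,d\mathfrak m .
\]
The jumps of $B$ are exhausted by a sequence of stopping times, so both terms
tend to $0$ by \eqref{tau} and dominated convergence. Thus $\bar U^n/m\to0$ in
$\mathfrak m$-measure. This sequence is bounded in $L^2(\mathfrak m)$, so it
tends to $0$ in $L^1(\mathfrak m)$, which is the required convergence.
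\end{proof}

By Lemma \ref{lem.S}(i) and Lemma \ref{lem.est}(ii), the norms of $Y$, $Z^\P$
and $U^\P$ are bounded uniformly in $\P\in\Pc$. Since
$Y_t(\omega)=Y_t(\omega_{\cdot\wedge t})$, the process $Y$ is $\F$-progressive.
Hence $Y\in\D^{2,\kappa}_H$.

\subsection{Proof of Theorem \ref{main}}

\textbf{Step 1: a single $U$.} Define $U$ by \eqref{U}. For fixed $s$, the
coordinate
\[
\omega^{t,x}_s=\omega_s\1_{\{t>s\}}+(\omega_{t-}+x)\1_{\{t\le s\}}
\]
is an $\F$-predictable function of $(t,\omega,x)$. The coordinates generate the
Borel $\sigma$-field of $\Omega$ and $Y$ is Borel, so $U$ is an
$\F$-predictable function. If $x=\Delta\omega_t\neq0$, then
$\omega^{t,x}=\omega_{\cdot\wedge t}$, so that $Y_t(\omega^{t,x})=Y_t(\omega)$.
Together with (J), this shows that under each $\P\in\Pc$,
\[
U_t(\Delta B_t)=\Delta Y_t=U^\P_t(\Delta B_t)
\qquad\text{at all jump times of }B .
\]
By the compensation formula, $U=U^\P$ almost everywhere for
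$\nu^\P_t(dx)\,dt\,d\P$.

\medskip\noindent
\textbf{Step 2: a single $Z$.} Karandikar \cite{kar} constructs a Borel map of
two c\`adl\`ag paths which, on any filtered probability space, gives
$\int H_-\,dX$ a.s.\ when applied to an adapted c\`adl\`ag process $H$ and a
semimartingale $X$. Integrating by parts and removing the jumps, we obtain a
Borel map $\Psi$ which gives the terminal value of the continuous part of the
covariation of two semimartingales. A c\`adl\`ag path is a Borel function of
its restriction to $D$, so we may regard $\Psi$ as defined on
$\R^D\times\Omega$. Then
$Q_t:=\Psi\big((Y_{r\wedge t})_{r\in D},B_{\cdot\wedge t}\big)$ is
$\Fc_t$-measurable, and
\[
Q_t=\int_0^t\ah_sZ^\P_s\,ds,\qquad\P\text{-a.s., for all }\P\in\Pc .
\]
For $kT/n<s\le(k+1)T/n$ and $1\le k<n$, put
$q^n_s:=(n/T)\big(Q_{kT/n}-Q_{(k-1)T/n}\big)$, and put $q^n_s:=0$ for
$s\le T/n$. These processes are $\F$-predictable. By Lebesgue's differentiation
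theorem they converge to $\ah Z^\P$, $dt\otimes d\P$-a.e. We set
$Z:=\ah^{-1}\lim_nq^n$ where this makes sense, and $Z:=0$ elsewhere.

So $(Y,Z,U)\in\D^{2,\kappa}_H\times\Hb^{2,\kappa}_H\times\J^{2,\kappa}_H$ is a
supersolution with terminal value $\xi$ under every $\P\in\Pc$.

\medskip\noindent
\textbf{Step 3: the minimum condition.} Consider any triple with the properties
just stated, and put $k^\P_t:=K^\P_T-K^\P_t$. By Lemma \ref{lem.est}(ii),
$\E^\P[(k^\P_t)^2]$ is bounded uniformly in $\P$ and $t$. By Lemma
\ref{lem.est}(i),
\[
0\le\E_t^\P[\Gamma_*k^\P_t]\le Y_t-y^\P_t\le\E^\P_t[\Gamma^*k^\P_t],
\]
where $\Gamma_*$ and $\Gamma^*$ are the infimum and supremum of $\Gamma$ on
$[t,T]$. Write $\Gamma^*k=k^{1/3}k^{2/3}\Gamma^*$ and
$k=(\Gamma_*k)^{1/3}k^{2/3}\Gamma_*^{-1/3}$. H\"older's inequality then gives,
with $C$ independent of $\P$,
\begin{equation}\label{holder}
\E^\P[Y_t-y^\P_t]\le C\,\E^\P[k^\P_t]^{1/3},\qquad
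\E^\P[k^\P_t]\le C\,\E^\P[Y_t-y^\P_t]^{1/3}.
\end{equation}

We return to the triple constructed above. Condition \eqref{min} is trivial for
$t=T$, so let $t<r$ with $r\in D$. Since $Y_r=S^\P_r$, Lemma \ref{lem.S}(ii)
and \eqref{holder} provide $\P_n\in\Pc(r,\P)\subset\Pc(t^+,\P)$ with
$\E^{\P_n}[k^{\P_n}_r]\to0$. The triple is $\F$-adapted and $\P_n=\P$ on
$\Fc_r$, so
\[
\E^{\P_n}[k^{\P_n}_t]=\E^\P[K^\P_r-K^\P_t]+\E^{\P_n}[k^{\P_n}_r].
\]
The essential infimum in \eqref{min} is non-negative, and its expectation is
therefore at most $\E^\P[K^\P_r-K^\P_t]$. Letting $r\downarrow t$ proves
\eqref{min}, and with it existence.

\medskip\noindent
\textbf{Step 4: uniqueness.} Let $(Y,Z,U)$ now be any solution, and fix
$\P\in\Pc$ and $t\in D$, $t<T$. If $\P_1,\P_2\in\Pc(t^+,\P)$, then the law
$\overline\P$ of Lemma \ref{lem.stab}(iii) also lies in $\Pc(t^+,\P)$. Hence
the family in \eqref{min} is directed downwards, and there are
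$\P_n\in\Pc(t^+,\P)$ with $\E^{\P_n}[k^{\P_n}_t]\to0$. By \eqref{holder},
$y^{\P_n}_t\to Y_t$ in $L^1(\P)$. We also know that $Y_t\ge y^{\P'}_t$ for all
$\P'\in\Pc(t^+,\P)$. So
\[
Y_t=\esup_{\P'\in\Pc(t^+,\P)}y^{\P'}_t,\qquad\P\text{-a.s.}
\]
By right-continuity this determines $Y$. The canonical decomposition of $Y$
then determines $I^\P(Z,U)$, and thus $Z$ and $U$. \qed

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem.est}}\label{app.est}

(i) Let $(\bar Y,\bar Z,\bar U,\bar A)$ be the difference of the two
quadruples. We claim that
\begin{equation}\label{lin}
\Fh(Y^1,Z^1,U^1)-\Fh(Y^2,Z^2,U^2)
=\lambda\bar Y+b\cdot\ah^{1/2}\bar Z+\int_E\gamma\,\bar U\,d\nu,
\end{equation}
where $|\lambda|$, $|b|$ and $\|\gamma\|_{L^2(\nu)}$ are at most $L$, and
$-1+\delta\le\gamma\le L$. Only $\gamma$ needs an argument.

Fix the other variables, and put $v:=u^1-u^2$ and $\Delta:=F(u^1)-F(u^2)$. If
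$\Delta=0$ take $\gamma=0$. By symmetry we may then assume $\Delta>0$. For
$c\ge0$, let $\gamma^c$ be the projection of $cv$ onto the interval
$[-(1-\delta)m,Lm]$, and let $\gamma^\infty$ be the pointwise limit. As $c$
runs through $[0,\infty]$, the integral $\int\gamma^cv\,d\nu$ increases
continuously from $0$ to $\ell_\nu(v)\ge\Delta$. Let $c_*$ be the first value
at which it equals $\Delta$, and set $\gamma:=\gamma^{c_*}$. For $0<c<c_*$, the
function $w:=v-\gamma^c/c$ satisfies $\int\gamma^cw\,d\nu=\ell_\nu(w)$. Passing
from $u^2$ to $u^1$ through $u^2+w$, and using (iv) and then (vi), we get
\[
\tfrac1c\|\gamma^c\|^2_{L^2(\nu)}+\ell_\nu(w)=\int\gamma^cv\,d\nu\le\Delta
\le\ell_\nu(w)+\tfrac Lc\|\gamma^c\|_{L^2(\nu)} .
\]
So $\|\gamma^c\|_{L^2(\nu)}\le L$, and the same holds for $\gamma$. This proves
\eqref{lin}. The construction is measurable, so the coefficients can be taken
predictable after a change on a $dt\otimes d\P$-null set.

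Let $\Gamma$ be the stochastic exponential of
$\int\lambda\,ds+I(\ah^{-1/2}b,\gamma)$, started from $1$ at time $t$. For
$q\in\R$, It\^o's formula writes $\Gamma^q$ as the product of a positive local
martingale and $\exp\int_t^\cdot c_s\,ds$, where
\[
c=q\lambda+\tfrac12q(q-1)|b|^2+\int_E\big((1+\gamma)^q-1-q\gamma\big)\,d\nu .
\]
The last integrand is at most $C_q\gamma^2$ in absolute value, so $c$ is
bounded. Hence $\E_t[\Gamma_\tau^q]\le C_q$ for all stopping times
$\tau\in[t,r]$. Using this for $2q$, Doob's inequality gives
$\E_t[\sup\Gamma^q]\le C_q$.

By \eqref{lin}, (J) and integration by parts,
$\Gamma\bar Y+\int_t^\cdot\Gamma\,d\bar A$ is a local martingale. Its supremum
is integrable, so it is a martingale, and (i) follows.

\medskip\noindent
(ii) Put $M:=I(Z,U)$, $N:=\|Y\|_{\D^2(\P)}+\|f^\P\|_2$ and
$H:=K_T+\int_0^T|\Fh(Y,Z,U)|\,ds$. The Lipschitz bounds and \eqref{eq} give
$\|H\|_2\le C(N+\|M_T\|_2)$. By (J) we have $[M]\le[Y]$, so It\^o's formula for
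$Y^2$ yields
\[
\|M_T\|_2^2\le\E[Y_T^2]+2\,\E\Big[H\sup_t|Y_t|\Big]\le CN\big(N+\|M_T\|_2\big).
\]
Hence $\|M_T\|_2\le CN$, and then $\|K_T\|_2\le CN$. \qed

\subsection{The measures $\P^\theta$: proof of Lemma \ref{lem.stab}}
\label{app.meas}

(i) For a control $\theta$ and a noise path $w$, put
$\theta^{t,w}:=\theta(w\otimes_t\cdot)$. This is a control on $[t,T]$, with
switching times $t\vee\tau_n(w\otimes_t\cdot)$. Take a version of $X^\theta$
whose restriction to $[0,t]$ is $\Fc_t$-measurable. By (C) and uniqueness in
the martingale problem, for $\W_\theta$-a.e.\ $w$,
\begin{equation}\label{shift}
(\W_\theta)^{t,w}=\W_{\theta^{t,w}},\qquad
X^\theta(w\otimes_t\cdot)=X^\theta(w)\otimes_tX^{\theta^{t,w}}
\quad\W_{\theta^{t,w}}\text{-a.s.}
\end{equation}
Suppose that $\theta$ is invertible, so that
$B_{\cdot\wedge s}=\zeta^\theta_s(X^\theta_{\cdot\wedge s})$ a.s.\ for some
Borel maps $\zeta^\theta_s$. Inserting \eqref{shift} for $s\in D$, $s>t$, shows
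that $\theta^{t,w}$ is invertible for a.e.\ $w$. (Times in $D$ suffice, since
the noise has no fixed time of discontinuity.) Moreover, conditioning on
$X^\theta_{\cdot\wedge t}$ is the same as conditioning on $\Fc_t$. Hence
\begin{equation}\label{shift2}
(\P^\theta)^{t,X^\theta(w)}=\P^{\theta^{t,w}}
\qquad\text{for $\W_\theta$-a.e.\ }w .
\end{equation}
The bounds in Definition \ref{def.P} pass to almost every conditional law, by
(C) and Fubini's theorem. This proves (i).

\medskip\noindent
(ii), (iii) We treat the two cases together. Let $\theta_1$ be an invertible
control for $\P$ in case (ii), and for $\P_1$ in case (iii). Put
$\chi:=X^{\theta_1}_{\cdot\wedge t}$. We define a control $\theta$ which agrees
with $\theta_1$ on $[0,t]$ by prescribing $\theta^{t,w}$.

In case (ii), $\theta^{t,w}$ is a fixed invertible control for $R$.

In case (iii), let $\theta_2$ be an invertible control for $\P_2$, and put
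$\phi:=\zeta^{\theta_2}_t\circ\chi$. Because $\P_1=\P_2$ on $\Fc_t$, the law of
$\phi$ under $\W_{\theta_1}$ is that of $B_{\cdot\wedge t}$ under
$\W_{\theta_2}$, and $X^{\theta_2}_{\cdot\wedge t}\circ\phi=\chi$ a.s. We set
\[
\theta^{t,w}:=\theta_1^{t,w}\quad\text{if }\chi(w)\in G,\qquad
\theta^{t,w}:=\theta_2^{t,\phi(w)}\quad\text{otherwise}.
\]

In both cases $\theta$ is predictable and satisfies the pathwise constraints.
Its kernel switches at the times of $\theta_1$ which precede $t$, then at $t$,
then at the times of $\theta^{t,w}$, and its values come from a countable list
of deterministic kernels. So $\theta$ is a control.

On $[0,t]$, the noise and the process $X^\theta$ are those of $\theta_1$. By
\eqref{shift}, the conditional law of the later increments of $X^\theta$ given
$\Fc_t$ is $\P^{\theta^{t,w}}$. In case (ii) this is $R$. In case (iii) it is,
by \eqref{shift2}, $\P_1^{t,\chi(w)}$ if $\chi(w)\in G$ and $\P_2^{t,\chi(w)}$
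otherwise. Thus $\P^\theta$ equals $\P\otimes_tR$, respectively $\overline\P$.

The control $\theta$ is invertible. Up to time $t$ the noise is recovered by
$\zeta^{\theta_1}$. Its later increments are recovered in case (ii) by the
inverse map of the control for $R$. In case (iii) they are, by \eqref{shift},
the increments of $\zeta^{\theta_1}_s(X^\theta_{\cdot\wedge s})$ if
$\chi\in G$, and of $\zeta^{\theta_2}_s(X^\theta_{\cdot\wedge s})$ otherwise.

It remains to check the bounds in Definition \ref{def.P}. By (C), the
characteristics of $\P^\theta$ are pieced together from those of the given
laws. This settles case (iii). In case (ii) we use in addition \eqref{growth}
and $\E^\P[\|B\|_\infty^2]<\infty$. \qed

\subsection{The Lipschitz condition in $u$ cannot be omitted}\label{app.ex}

Let $d=1$. Put $F:=\int u\,d\nu$ if $a=1$ and $\nu=\lambda\delta_1$ for some
$\lambda\ge1$, and $F:=+\infty$ otherwise. Then Assumption \ref{ass.F}(i)--(v)
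and Assumption \ref{ass.int} hold, with $f=0$. Define
\[
\xi:=(B_T^+)^{1/8}\big(1+\inf_tB_t\big)^+,\qquad
\xi_k:=(B_T^+\wedge k)^{1/8}\big(1+\inf_tB_t\big)^+\in\UC .
\]
Under any $\P\in\Pc$, $B$ has no negative jumps. So the process $1+B$, stopped
when it hits $0$, is a non-negative martingale $M$, and
$0\le\xi-\xi_k\le k^{-1/8}M_T^{1/4}$. By Jensen's inequality and the maximal
inequality $\P(\sup M>x)\le1/x$,
\[
\E^\P\big[\Theta^\P(\xi-\xi_k)^2\big]\le k^{-1/4}\,
\E^\P\Big[\sup_tM_t^{1/2}\Big]\le2k^{-1/4}.
\]
Hence $\xi\in\Lc^{2,\kappa}_H$.

Let $\P_n\in\Pc$ be the law with $\nu^{\P_n}=n\delta_1$. Under this single law
the generator is Lipschitz, so any solution of the 2BSDEJ satisfies
$Y_0\ge y^{\P_n}_0$, $\P_n$-a.s. By Girsanov's theorem,
$y_0^{\P_n}=\E^{\Q_n}[\xi]$, where $\Q_n$ is the law of $W_t+N_{nt}-nt$, with
$W$ a Brownian motion and $N$ an independent Poisson process of rate $2$. The
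event
\[
\Big\{\inf_{t\le T}W_t>-\tfrac14\Big\}\cap
\Big\{\inf_{s\ge0}(N_s-s)>-\tfrac14\Big\}
\]
has positive probability, and on it $\xi$, evaluated along these paths, tends
a.s.\ to infinity with $n$. By Fatou's lemma $y^{\P_n}_0\to\infty$. So there is
no solution with $Y\in\D^{2,\kappa}_H$.

\begin{thebibliography}{99}\small

\bibitem{bis} Bismut, J.-M. (1973). Conjugate convex functions in optimal
stochastic control. \emph{J. Math. Anal. Appl.} 44, 384--404.

\bibitem{bfc} Blacque-Florentin, P.M., Cont, R. (2015). Functional calculus and
martingale representation formula for integer-valued random measures.
arXiv:1508.00048.

\bibitem{dm} Dellacherie, C., Meyer, P.-A. (1982). \emph{Probabilities and
Potential B}. North-Holland.

\bibitem{dmz} Denis, L., Matoussi, A., Zhou, C. (2024). Second order BSDEs with
jumps by measurable selection argument. Preprint.

\bibitem{dup} Dupire, B. (2019). Functional It\^o calculus. \emph{Quant.
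Finance} 19, 721--729.

\bibitem{epq} El Karoui, N., Peng, S., Quenez, M.-C. (1997). Backward
stochastic differential equations in finance. \emph{Math. Finance} 7, 1--71.

\bibitem{kar} Karandikar, R.L. (1995). On pathwise stochastic integration.
\emph{Stochastic Process. Appl.} 57, 11--18.

\bibitem{kpz1} Kazi-Tani, N., Possama\"i, D., Zhou, C. (2015). Second-order
BSDEs with jumps: formulation and uniqueness. \emph{Ann. Appl. Probab.} 25,
2867--2908.

\bibitem{kpz2} Kazi-Tani, N., Possama\"i, D., Zhou, C. (2015). Second order
BSDEs with jumps: existence and probabilistic representation for
fully-nonlinear PIDEs. \emph{Electron. J. Probab.} 20, no.~65, 1--31.
arXiv:1208.0763.

\bibitem{nn} Neufeld, A., Nutz, M. (2017). Nonlinear L\'evy processes and their
characteristics. \emph{Trans. Amer. Math. Soc.} 369, 69--95.

\bibitem{pp} Pardoux, E., Peng, S. (1990). Adapted solution of a backward
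stochastic differential equation. \emph{Systems Control Lett.} 14, 55--61.

\bibitem{peng} Peng, S. (1999). Monotonic limit theorem of BSDE and nonlinear
decomposition theorem of Doob--Meyer's type. \emph{Probab. Theory Related
Fields} 113, 473--499.

\bibitem{prs1} Possama\"i, D., Rodrigues, M., Saplaouras, A. (2026).
Aggregation of value processes for semi-martingale BSDEs with jumps.
arXiv:2609.25126.

\bibitem{prs2} Possama\"i, D., Rodrigues, M., Saplaouras, A. (2026). Mind the
jumps: well-posedness of semi-martingale 2BSDEs. arXiv:2507.01767, version of
September 2026.

\bibitem{ptz} Possama\"i, D., Tan, X., Zhou, C. (2018). Stochastic control for
a class of nonlinear kernels and applications. \emph{Ann. Probab.} 46,
551--603.

\bibitem{rao} Rao, K.M. (1969). On decomposition theorems of Meyer.
\emph{Math. Scand.} 24, 66--78.

\bibitem{roy} Royer, M. (2006). Backward stochastic differential equations with
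jumps and related non-linear expectations. \emph{Stochastic Process. Appl.}
116, 1358--1376.

\bibitem{stz} Soner, H.M., Touzi, N., Zhang, J. (2012). Wellposedness of second
order backward SDEs. \emph{Probab. Theory Related Fields} 153, 149--190.

\bibitem{stz2} Soner, H.M., Touzi, N., Zhang, J. (2013). Dual formulation of
second order target problems. \emph{Ann. Appl. Probab.} 23, 308--347.

\bibitem{tl} Tang, S., Li, X. (1994). Necessary conditions for optimal control
of stochastic systems with random jumps. \emph{SIAM J. Control Optim.} 32,
1447--1475.

\end{thebibliography}
\end{document}
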